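\documentclass[12pt, leqno]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\convD}{\;\stackrel{{\mathcal D}[0,1]}{\longrightarrow}\;}

\begin{document}

\title[Partial sums of heteroscedastic time series]
{A short proof of the functional central limit theorem for heteroscedastic time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
G\'orecki, Horv\'ath and Kokoszka showed that if a sequence obeys the
functional central limit theorem, then multiplying it by a scale function of
bounded variation produces partial sums that converge to a time transformed
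Wiener process. We give a short proof of their theorem under the same
assumptions. One bounded linear map, the same for every sample size, carries
the unweighted partial sum process exactly onto the weighted one. The theorem
then follows from the continuous mapping theorem and a one-line covariance
computation. The argument uses no coupling and no stochastic integral, and it
has no remainder terms to estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Suppose that we observe
\[
X_i=\mu_i+a(i/N)e_i,\quad 1\le i\le N,
\]
where the deterministic function $a$ describes a changing scale of the errors,
and that the hypothesis of interest is
\[
H_0:\quad \mu_1=\mu_2=\ldots=\mu_N .
\]
The null distributions of CUSUM tests are governed by the partial sums of
$a(i/N)e_i$. The main theorem of G\'orecki, Horv\'ath and Kokoszka (2016),
their Theorem 2.1, gives the limit of these sums when $a$ has bounded
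variation and the $e_i$ merely satisfy the functional central limit theorem.
Related results assume more about the errors. Davidson (1994) and Cavaliere
(2004) obtain time transformed Wiener limits under mixing type conditions.
The theorems of Kurtz and Protter (1991) and Hansen (1992) on convergence to
stochastic integrals rest on semimartingale structure or on mixing. Abadir et
al.\ (2014) and Norvai\v{s}a and Ra\v{c}kauskas (2019) treat weighted sums of
linear processes, and Corcuera et al.\ (2014) allow H\"older continuous weights
under a fourth moment bound.

The only proof we know of the theorem in its full generality is the original
one. It combines Abel's summation with the Skorohod--Dudley--Wichura
representation, applies the modulus of continuity of the Wiener process twice,
integrates by parts to reach a Wiener integral, and then changes time and
scale. It can be shortened by passing from the coupling directly to a weighted
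sum of independent normal variables, as Heinrichs (2026), following B\"ucher et
al.\ (2021), does for locally stationary series. One must then still construct
the coupling, carry its error through the summation by parts, and take a
second limit in the variances of the Gaussian sums.

The proof given here has none of these steps. Apart from summable corrections
at its jumps, $a$ is a signed mixture of indicators of intervals $[0,s]$, and
weighting by such an indicator just stops the partial sum process at time $s$.
So the weighted process is a fixed linear image of the unweighted one, and its
limit is a mixture of stopped Wiener processes, whose covariance is immediate.

The ingredients are classical. For continuous $a$, our map \eqref{e:Phi} is a
rearrangement of the integration by parts formula
$a(t)f(t)-\int_0^tf\,da$. It is thus the continuous counterpart of the first
step of G\'orecki et al.\ (2016), and combining that formula with the
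continuous mapping theorem is a familiar device for smooth weights. The form of
\eqref{e:Phi}, an integral plus a series of jumps, is that of the bounded linear
functionals on functions with one-sided limits; see Kaltenborn (1934) and
Pestman (1995). What we contribute is the use of this form, written with
stopped paths, to obtain an exact identity for every $a$ of bounded variation
and to identify the limit without stochastic calculus.

Section~\ref{s:alr} states the theorem and its consequence for the CUSUM
process. Section~\ref{s:proofs} contains the proofs.

\section{Assumptions and limit results}\label{s:alr}

Let $\cD[0,1]$ be the space of right continuous functions with left limits,
equipped with the Skorohod topology, and let $W$ be a standard Wiener process.
We work under the three assumptions of G\'orecki et al.\ (2016).

\begin{assumption}\label{as-1}
The errors are $u_i=a(i/N)e_i$, $1\le i\le N$.
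\end{assumption}

\begin{assumption}\label{as-2}
The function $a:[0,1]\to{\mathbb R}$ is of bounded variation.
\end{assumption}

In particular, $a$ may vanish, change sign and have infinitely many jumps, and
it need not be continuous from either side. Set
\[
S_N(t)=N^{-1/2}\sum_{\ell=1}^{\lf Nt\rf}e_\ell,\qquad
U_N(t)=N^{-1/2}\sum_{\ell=1}^{\lf Nt\rf}u_\ell,\qquad 0\le t\le 1 .
\]

\begin{assumption}\label{as-3}
The $e_i$ have mean zero, and $S_N\convD\sigma W$ for some $\sigma>0$.
\end{assumption}

\begin{theorem}[G\'orecki, Horv\'ath and Kokoszka]\label{basic}
Under Assumptions \ref{as-1}--\ref{as-3},
\[
U_N(t)\convD W(b(t)),\quad\mbox{where}\quad b(t)=\sigma^2\int_0^ta^2(x)\,dx .
\]
\end{theorem}

The idea of the proof can be seen in the case of a single change in variance.
We write $t\wedge s=\min(t,s)$.

\begin{example}\label{ex-1}
Let $a=\alpha_1$ on $[0,\theta]$ and $a=\alpha_2$ on $(\theta,1]$, where
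$0<\theta<1$. Then
\[
U_N(t)=(\alpha_1-\alpha_2)S_N(t\wedge\theta)+\alpha_2S_N(t\wedge 1),
\]
a combination of two stopped copies of $S_N$ with coefficients free of $N$. If
the value $a(\theta)$ is altered, only the observation with $\ell/N=\theta$ is
affected, and the identity is restored by adding a multiple of the jump of
$S_N$ at $\theta$.
\end{example}

For change point testing, the theorem is applied to the CUSUM process
\[
Z_N(t)=N^{-1/2}\left(\sum_{\ell=1}^{\lf Nt\rf}X_\ell
-\frac{\lf Nt\rf}{N}\sum_{\ell=1}^NX_\ell\right),
\]
as in Corollary 2.1 of G\'orecki et al.\ (2016).

\begin{corollary}\label{cusum}
Under $H_0$ and Assumptions \ref{as-1}--\ref{as-3},
\[
Z_N(t)\convD W(b(t))-tW(b(1)).
\]
\end{corollary}

\section{Proofs of the limit results}\label{s:proofs}

Write $\|f\|=\sup_{0\le t\le 1}|f(t)|$ and $\Delta f(x)=f(x)-f(x-)$. We use
three textbook facts.

\begin{itemize}
\item[(A)] If $a$ has bounded variation, then $\sum_{0<x\le1}|\Delta a(x)|<\infty$,
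and there is a finite signed Borel measure $\nu$ on $(0,1]$ with
$\nu[x,1]=a(x-)$ for $0<x\le 1$. (For nonnegative nonincreasing $a$ this is the
Lebesgue--Stieltjes construction, and the general case follows by taking
differences; see Folland (1999, Section 3.5).)

\item[(B)] In $\cD[0,1]$, uniform convergence implies Skorohod convergence, and
the two are equivalent when the limit is continuous. The Borel $\sigma$-field is
generated by the evaluations $f\mapsto f(t)$, so a law is determined by its
finite dimensional distributions (Billingsley (1999, Section 12)).

\item[(C)] If $Y_N\to Y$ in distribution, and $\Phi$ is measurable and almost
surely continuous at $Y$, then $\Phi Y_N\to\Phi Y$ in distribution (Billingsley
(1999, Theorem 2.7)).
\end{itemize}

\medskip
\noindent
{\it Proof of Theorem \ref{basic}.}
With $\nu$ as in (A), define for $f\in\cD[0,1]$
\begin{equation}\label{e:Phi}
\Phi f(t)=\int_{(0,1]} f(t\wedge s)\,\nu(ds)+\sum_{0<x\le t}\Delta a(x)\,\Delta f(x).
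\end{equation}
Let $I_x$ be the indicator of $[x,1]$, $0<x\le1$. Since
$I_x(t\wedge s)=I_x(t)I_x(s)$, and the only jump of $I_x$ is a unit jump at $x$,
\begin{equation}\label{e:step}
\Phi I_x=\bigl(\nu[x,1]+\Delta a(x)\bigr)I_x=a(x)I_x .
\end{equation}
But $S_N=N^{-1/2}\sum_{\ell=1}^Ne_\ell I_{\ell/N}$ and $\Phi$ is linear, so
\begin{equation}\label{e:id}
U_N=\Phi S_N\quad\mbox{for every }N .
\end{equation}

By (A) and bounded convergence, $\Phi$ maps $\cD[0,1]$ into itself, and
\[
\|\Phi f\|\le\Bigl(|\nu|(0,1]+2\sum_{0<x\le 1}|\Delta a(x)|\Bigr)\|f\| .
\]
By (B), $\Phi$ is therefore continuous at each continuous $f$. Moreover,
$f\mapsto\Phi f(t)$ is a pointwise limit of finite linear combinations of
evaluations: in \eqref{e:Phi}, replace $s$ by $\lceil ns\rceil/n$ and $f(x-)$ by
$f(x-x/n)$, keep $n$ terms of the series, and let $n\to\infty$. Hence $\Phi$ is
measurable, and $\Phi W$ is a centered Gaussian process. Now \eqref{e:id},
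Assumption \ref{as-3} and (C) give
\[
U_N\convD\sigma\Phi W .
\]

It remains to compute the covariance. As $W$ has no jumps, the series in
\eqref{e:Phi} vanishes for $f=W$. Also,
\[
EW(t\wedge s)W(t'\wedge s')=t\wedge t'\wedge s\wedge s'
=\int_0^{t\wedge t'}I_x(s)I_x(s')\,dx .
\]
Integrate with respect to $\nu(ds)\nu(ds')$. Fubini's theorem applies because
$\nu$ is finite and $E|W(u)W(v)|\le1$ for $0\le u,v\le 1$, and it yields
\[
\sigma^2E\bigl[\Phi W(t)\,\Phi W(t')\bigr]
=\sigma^2\int_0^{t\wedge t'}\bigl(\nu[x,1]\bigr)^2dx=b(t\wedge t'),
\]
since $\nu[x,1]=a(x)$ outside a countable set. This is the covariance of the
centered Gaussian process $W(b(t))$, so by (B) the two processes have the same
law. \qed

\medskip
\noindent
{\it Proof of Corollary \ref{cusum}.}
Under $H_0$, the process $Z_N(t)$ differs from $U_N(t)-tU_N(1)$ by at most
$|U_N(1)|/N=o_P(1)$. By (B), the map $f(t)\mapsto f(t)-tf(1)$ is measurable and
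is continuous at each continuous $f$. Theorem \ref{basic}, (C) and Slutsky's
lemma give the claim. \qed

\begin{remark}
Until the covariance is computed, only the continuity of the limit is needed.
Thus, if the partial sums of the $e_i$, under any norming, converge in
$\cD[0,1]$ to a continuous process $Y$, then the equally normed sums of the
$u_i$ converge to $\int Y(t\wedge s)\,\nu(ds)$. For example, $Y$ may be a
fractional Brownian motion.
\end{remark}

\begin{remark}
Assumption \ref{as-2} is exactly the condition under which a bounded linear map
satisfying \eqref{e:step} exists. Indeed, let $\|\Phi f\|\le c\|f\|$ for all $f$,
and take $0<x_0<\ldots<x_m\le1$. With suitable signs,
$f=\sum_{i=1}^m\pm(I_{x_{i-1}}-I_{x_i})$ has $\|f\|=1$ and
\[
\sum_{i=1}^m|a(x_{i-1})-a(x_i)|=\Phi f(1)\le c .
\]
\end{remark}

\end{document}
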